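\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mC}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ach}{\widehat{\mathrm{ch}}}
\newcommand{\aTd}{\widehat{\mathrm{Td}}}
\newcommand{\aCH}{\widehat{\mathrm{CH}}}
\newcommand{\Trs}{\mathrm{Tr}_s}
\newcommand{\ctop}{c^{\mathrm{top}}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\db}{\bar\partial}
\newcommand{\ov}{\overline}

\title{On the Maillot-R\"ossler formula for the logarithmic derivatives of Dirichlet $L$-functions}
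\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillot and R\"ossler computed the arithmetic Chern characters of the Gauss-Manin bundles of a family with $\mu_n$-action in terms of logarithmic derivatives of Dirichlet $L$-functions. Their proof has two deep inputs: the equivariant arithmetic Riemann-Roch theorem, and Bismut's vanishing theorem for the torsion forms of the de Rham complex. We prove their formula in full generality assuming only the first. The second is reduced to one commutator identity, which follows from $d^2=0$ and the K\"ahler identities.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Maillot and R\"ossler's article \cite{MR}. That theorem, \cite[Th.~7.12]{MR}, establishes for Dirichlet characters an alternating form of a conjecture they made in \cite{MR1}, a conjecture whose prototype is the formula of Lerch and Chowla-Selberg.

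Informally, the statement is the following. Let $\mu_n$ act on the fibres of a smooth projective family of arithmetic varieties. The Hodge bundles $H^{p,q}$ of the family carry $L^2$-metrics and split into pieces $H^{p,q}_u$ indexed by $u\in\mZ/n$. Let $l\geq1$ and let $\chi$ be a primitive Dirichlet character modulo $n$ with $\chi(-1)=(-1)^l$. Then the arithmetic class
$$\sum_{p,q,u}(-1)^{p+q}\chi(u)\,\ach^{[l]}(\ov H^{p,q}_u)$$
is represented by the differential form
$$-\Big[2\,\frac{L'(\chi,1-l)}{L(\chi,1-l)}+\sum_{j=1}^{l-1}\frac1j\Big]\sum_{p,q,u}(-1)^{p+q}\,p\,\chi(u)\,\ch^{[l-1]}(H^{p,q}_u).$$
The precise statement is Theorem \ref{main} below.

The arithmetic Riemann-Roch theorem, applied to the de Rham complex, computes the arithmetic class only up to a spectral invariant of the fibres, the analytic torsion form. The difficulty specific to the formula is to show that this invariant vanishes. In degree $0$, which suffices for $l=1$ (see \cite{MR2}), the argument goes back to Ray and Singer \cite{RS}. For families of tori there is a direct argument of K\"ohler \cite{K}. The general case is a theorem of Bismut \cite{B2}, proved by comparing the holomorphic theory of torsion with the theory of Bismut and Lott \cite{BL} for flat bundles. Maillot and R\"ossler quote it as \cite[Th.~7.8]{MR} and ask for a more conceptual explanation.

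Our contribution is a short direct proof of this vanishing. Let $d$ be the exterior derivative of the total space, and let $\partial_V^*$ and $\db_V^*$ be the fibrewise adjoints of $\partial$ and $\db$. The operator $d+\db_V^*-\partial_V^*$ has square zero. It has three components $C_+,C_0,C_-$, which change the holomorphic degree along the fibres by $1,0,-1$, and $C_0$ is conjugate to the superconnection that defines the torsion form. The curvature of $C_0$ is therefore the commutator $-[C_+,C_-]$, just as in Griffiths' formula for a variation of Hodge structure. It follows that in degree $(k,k)$ the integrand of the torsion form is a multiple of $t^{-k}$ modulo exact forms, and the regularised Mellin transform of $t^{-k}$ is zero. No torsion of flat bundles appears, and the only estimates used are those that enter the definition of the torsion form.

The idea of comparing the superconnection with $d$ by means of the Lefschetz operators is Bismut's, and the commutator formula is a graded version of a curvature identity of \cite{BL}. We claim the shortcut, and not the vanishing statement or the individual operator identities, which may have counterparts in \cite{B2}. In the algebraic part, the generating function is that of \cite[Lemma 3.1]{MR2} and the use of Gauss sums follows \cite{MR}. That part is short and we give it in full.

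\begin{rem}
We do not reprove the arithmetic Riemann-Roch theorem. As in \cite{MR}, it is quoted from the literature, and it is through it that derivatives of zeta functions enter. None of the results of \cite[\S7]{MR} or of \cite{B2} is used.
\end{rem}

The plan is as follows. Section \ref{secRR} contains nothing new: it recalls the torsion form and the Riemann-Roch theorem. Section \ref{secT} proves the vanishing, and section \ref{secL} deduces the main theorem. Section \ref{secA}, which is not needed for that theorem, shortens the proof of the companion result on abelian schemes.

\section{Torsion forms and the Riemann-Roch formula in Arakelov geometry}
\label{secRR}

We keep the framework of \cite[\S6]{MR}. Arithmetic varieties are regular and defined over a regular arithmetic ring $D$, and analytic data are compatible with complex conjugation. We write $\widetilde{\mathfrak A}(Y)$ for the space of sums of $(k,k)$-forms on $Y(\mC)$ modulo ${\rm Im}\,\partial+{\rm Im}\,\db$. The natural map $a$ from $\widetilde{\mathfrak A}(Y)$ to the arithmetic Chow ring raises degrees by one. A subscript on $\aCH$ indicates the field of coefficients.

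Until the end of section \ref{secL}, we make the following assumptions.
\begin{quote}
$(*)$ The morphism $f:X\to Y$ is a smooth projective equivariant morphism of $\mu_n$-equivariant arithmetic varieties. The action on $Y$ is trivial, and $X$ carries an equivariant $f$-ample line bundle. We are given a $\mu_n(\mC)$-invariant K\"ahler fibration structure, that is, an invariant closed real $(1,1)$-form $\omega$ on $X(\mC)$ which is positive on the fibres.
\end{quote}
Let $m$ be the relative dimension and put $\Omega:=\Omega_{X/Y}$. The fixed point scheme $f_0:X_{\mu_n}\to Y$ is smooth over $Y$. We write $\int$ for integration along its fibres, and $E_u$ for the part of weight $u\in\mZ/n$ of the restriction of an equivariant sheaf $E$ to the fixed points. Let $\zeta\in\mC$ be a primitive $n$-th root of unity and let $g$ be the corresponding automorphism of $X(\mC)$.

{\bf The torsion form.} The $\omega$-orthogonal complement of the vertical tangent bundle is a horizontal distribution on $X(\mC)$, stable under the complex structure. Accordingly $\omega=\omega_V+\omega_H$, where $\omega_V=i\sum_je^j\wedge\bar e^j$ in a vertical orthonormal coframe. Put
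$$h:=-i\omega_H,\qquad \Theta(v,w):=-[v^H,w^H]^{\rm vert},$$
where $v^H,w^H$ are the horizontal lifts of vector fields on $Y(\mC)$. A form also stands for the operator of multiplication by that form. Brackets of operators are supercommutators.

Let $\ov E$ be an equivariant hermitian vector bundle on $X$ such that all the sheaves ${\rm R}^qf_*E$ are locally free on $Y(\mC)$. Consider the $E$-valued vertical $(0,q)$-forms, $q\geq 0$, with coefficients in horizontal forms. On these we have the fibrewise Dolbeault operator $\db_V$, its adjoint $\db_V^*$, the operator $Q$ of multiplication by $q$, and the horizontal covariant derivative $\nabla$ given by the Chern connections of ${\rm T}f$ and $E$. The Bismut superconnection and the number operator are
\begin{equation}
B:=\nabla+\db_V+\db_V^*+\tfrac12\big(\iota_{\Theta^{0,1}}-(\Theta^{1,0})^\flat\big),\qquad N:=Q+h,
\label{defB}
\end{equation}
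where $\iota$ is contraction and $e_j^\flat=\bar e^j$. These are the definitions of \cite{BK}, \cite[\S2]{Ma} and \cite[\S4.1]{T}, with the Clifford multiplication written out. (The $(1,1)$-form used in those references is $-\omega$.)

For $t>0$, one obtains $B_t$ and $N_t$ by multiplying the terms of horizontal degree $j$ in $B$ and $N$ by $t^{(1-j)/2}$ and $t^{-j/2}$ respectively. The $(k,k)$-component of the fibrewise supertrace $\Trs(gN_te^{-B_t^2})$ is thus
$$\alpha_k(t):=t^{-k}\,\Trs(gNe^{-tB^2})^{(k,k)}.$$
The following two facts belong to the construction (see \cite[chap.~9]{BGV} and \cite[\S2]{Ma}).
\begin{description}
\item[(a)] The form $\Trs(ge^{-B_t^2})$ is a sum of closed $(k,k)$-forms, and its de Rham class does not depend on $t$.
\item[(b)] In the $C^\infty$-topology on compact sets, $\alpha_k(t)$ has an asymptotic expansion in powers of $t$ as $t\to0$, and $\alpha_k(t)=\alpha_k(\infty)+O(t^{-1/2})$ as $t\to\infty$.
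\end{description}
The torsion form is $T_g(\ov E):=\sum_k(2\pi i)^{-k}Z_k'(0)$, where
\begin{equation}
Z_k(s):=-\frac1{\Gamma(s)}\Big(\int_0^1+\int_1^\infty\Big)\,t^{s-1}\big(\alpha_k(t)-\alpha_k(\infty)\big)\,dt
\label{defZ}
\end{equation}
and the two integrals are continued meromorphically to $s=0$ separately.

{\bf The Riemann-Roch formula.} Put
$$\ach_g(\ov E):=\sum_u\zeta^u\,\ach(\ov E_u),\qquad
\aTd_g(f):=\aTd(\ov{{\rm T}f_0})\cdot\Big(\sum_p(-1)^p\,\ach_g(\Lambda^p\ov\Omega_{\neq0})\Big)^{-1},$$
where $\Omega_{\neq0}:=\bigoplus_{u\neq0}\Omega_u$. The same symbols without hats denote the corresponding forms. Let $\zeta_L(z,s):=\sum_{j\geq1}z^jj^{-s}$ be the Lerch zeta function, let $\CH_k:=\sum_{j=1}^k1/j$, and put
$$\rho_k(z):=2\zeta_L'(z,-k)+\CH_k\,\zeta_L(z,-k).$$
The equivariant $R$-genus is
\begin{equation}
R_g(E):=\frac12\sum_{k\geq0}\sum_u\big(\rho_k(\zeta^u)-(-1)^k\rho_k(\zeta^{-u})\big)\,\ch^{[k]}(E_u).
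\label{defR}
\end{equation}
It changes sign when $E$ is replaced by its dual. Direct images carry the $L^2$-metric on harmonic forms, taken for the volume form $\omega_V^m/((2\pi)^m\,m!)$.

\begin{theor}[\cite{T}, \cite{GRS}]
\label{RR}
For $\ov E$ as above, we have in $\aCH^\bullet_{\mQ(\mu_n)}(Y)$
$$\sum_q(-1)^q\,\ach_g({\rm R}^qf_*\ov E)=a(T_g(\ov E))+f_{0*}\Big(\aTd_g(f)\,\ach_g(\ov E)\,\big(1-a(R_g({\rm T}f))\big)\Big).$$
\end{theor}

This combines Tang's fixed point formula with the theorem of Gillet, R\"ossler and Soul\'e, in the form recalled in \cite[\S6]{MR}. The degree one part is due to K\"ohler and R\"ossler \cite{KR}, and the underlying analysis to Bismut and Ma \cite{B1,BM}. Passing to curvature forms gives the classical formula
\begin{equation}
\sum_q(-1)^q\,\ch_g({\rm R}^qf_*E)=\int\Td_g(f)\,\ch_g(E)\qquad\text{in }\widetilde{\mathfrak A}(Y).
\label{cRR}
\end{equation}

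\section{The torsion form of the relative de Rham complex}
\label{secT}

We now take $E=\bigoplus_p\Omega^p$. Its higher direct images are locally free on $Y(\mC)$ by Hodge theory. Through the horizontal distribution, the space on which $B$ acts becomes the space of all smooth forms on $X(\mC)$, so the exterior derivative $d$ of $X(\mC)$ acts on it as well. Let $P$ be multiplication by $p$ on forms of vertical type $(p,q)$. Supertraces are taken with the sign $(-1)^{p+q}$, so that \eqref{defZ} computes $\sum_p(-1)^pT_g(\ov\Omega^p)$. Put
$$d_V:=\partial_V+\db_V,\qquad\delta:=\db_V^*-\partial_V^*.$$

We shall need two lemmata.

\begin{lemma}
\label{lemd}
There is an operator $\theta$ of order zero, of horizontal type $(1,0)$ and vertical type $(-1,1)$, such that
\begin{equation}
d=d_V+\nabla+\theta+\bar\theta+[h,\delta].
\label{decd}
\end{equation}
Moreover
\begin{equation}
(d+\delta)^2=0\qquad\text{and}\qquad e^{h/2}Be^{-h/2}=\nabla+\db_V+\db_V^*+[h,\db_V^*].
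\label{conj}
\end{equation}
\end{lemma}

\begin{proof}
On any fibre bundle with a horizontal distribution we have $d=d_V+\CL+\iota_\Theta$, where $\CL$ is the Lie derivative along horizontal lifts (see \cite[Prop.~10.1]{BGV}). The three terms have horizontal degrees $0,1,2$. Sorting the equation $d\omega=0$ by horizontal degree gives
\begin{equation}
\CL\omega_V=0,\qquad\iota_\Theta\omega_V=-d_V\omega_H,\qquad\CL\omega_H=0.
\label{closed}
\end{equation}

Since $d$ only has components of total types $(1,0)$ and $(0,1)$, we can write $\CL=\CL_0+\theta+\bar\theta$, where $\CL_0$ preserves the vertical type and $\theta$ has the stated type. The symbol of $\CL$ preserves the vertical type, so $\theta$ has order zero. The horizontal connection $\CL_0$ is real and preserves $\omega_V$, hence it is unitary. If $v$ has type $(0,1)$ and $w$ is a vertical vector field of type $(1,0)$, then $[v^H,w]^{1,0}$ is the Cauchy-Riemann derivative of $w$ along $v^H$. These two properties characterise the Chern connection, so $\CL_0=\nabla$.

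Let $\Lambda$ be the fibrewise adjoint of $\omega_V$. It is the contraction with the bivector inverse to $\omega_V$, so it commutes with $\omega_H$, with $\iota_\Theta$ and, by \eqref{closed}, with $\CL$. The K\"ahler identities on the fibres are
$$[\Lambda,d_V]=i\delta,\qquad[\Lambda,\omega_V]=m-P-Q.$$
The second equation of \eqref{closed} says that $[\omega_V,\iota_\Theta]=[d_V,\omega_H]$. Applying $[\Lambda,\cdot\,]$ to it gives $\iota_\Theta=[i\delta,\omega_H]=[h,\delta]$, which proves \eqref{decd}.

We also have $[\Lambda,d]=i\delta$, so $d^2=0$ implies $[d,\delta]=0$. As $\delta^2=0$, we get $(d+\delta)^2=0$.

Finally, we separate types in $\iota_\Theta=[h,\delta]$ and in the second equation of \eqref{closed}. This gives $\iota_{\Theta^{0,1}}=[h,\db_V^*]$ and $(\Theta^{1,0})^\flat=[h,\db_V]$. Thus \eqref{defB} reads
$$B=\nabla+\db_V+\db_V^*+\tfrac12[h,\db_V^*-\db_V].$$
The form $h$ commutes with the last term, and with $\nabla$ by \eqref{closed}. Conjugation by $e^{h/2}$ therefore adds $\frac12[h,\db_V+\db_V^*]$ to $B$, as claimed.
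\end{proof}

(The conjugation by $e^{h/2}$ is a device of Bismut's; see \cite{B1}.) By Lemma \ref{lemd}, the components of $d+\delta$ which change $p$ by $1$, $0$ and $-1$ are
$$C_+=\partial_V+\bar\theta,\qquad C_0=e^{h/2}Be^{-h/2},\qquad C_-=\theta-\partial_V^*-[h,\partial_V^*].$$
Sorting the equation $(d+\delta)^2=0$ in the same way, we find
\begin{equation}
\boxed{\;C_+^2=C_-^2=0,\qquad F:=C_0^2=-[C_+,C_-].\;}
\label{key}
\end{equation}
In particular $F$ commutes with $C_+$, $C_-$ and $P$. These four operators and $N$ are fibrewise differential operators with coefficients in forms on $Y(\mC)$, and they commute with $g$. On such operators, and on forms on $Y(\mC)$, we denote by a dot the derivation which multiplies the terms of horizontal type $(j,j')$ by $j$.

\begin{lemma}
\label{lemcomm}
We have $\;NF+P\dot F=-[C_-,NC_+]-[C_+,(P+1)\dot C_-]$.
\end{lemma}

\begin{proof}
We have $[Q,C_-]=\theta$ and $[h,C_-]=-[h,\partial_V^*]$. Since $h$ has horizontal type $(1,1)$, it follows that $[N,C_-]=\dot C_-$. Also $\dot C_+=0$, so that $\dot F=-[C_+,\dot C_-]$. Hence
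\begin{align*}
-[C_-,NC_+]&=NF+\dot C_-C_+,\\
-[C_+,P\dot C_-]&=P\dot F+C_+\dot C_-,\\
-[C_+,\dot C_-]&=-C_+\dot C_--\dot C_-C_+.
\end{align*}
The lemma is the sum of these three lines.
\end{proof}

\begin{prop}[Bismut]
\label{vanish}
The form $\sum_p(-1)^pT_g(\ov\Omega^p)$ is $d$-exact. In particular it vanishes in $\widetilde{\mathfrak A}(Y)$.
\end{prop}

\begin{proof}
Put $\beta_k(t):=t^{-k}\,\Trs(gPe^{-tB^2})^{(k,k)}$. As $e^{h/2}$ commutes with $g$, $N$ and $P$, we may replace $B^2$ by $F$ in $\alpha_k$ and $\beta_k$. The operators $C_\pm$ commute with $ge^{-tF}$, and the supertrace of the bracket of a differential operator with a smoothing operator is zero. Lemma \ref{lemcomm} therefore gives
$$t\,\frac{\partial}{\partial t}\Trs(gNe^{-tF})=-t\,\Trs(gNFe^{-tF})=t\,\Trs(gP\dot Fe^{-tF})=-\big(\Trs(gPe^{-tF})\big)^{\textstyle\cdot}.$$
The last equality is Duhamel's formula, together with the fact that $gP$ commutes with $F$. In type $(k,k)$ this says that
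\begin{equation}
\frac{\partial}{\partial t}\big(t^k\alpha_k(t)\big)=-k\,t^{k-1}\beta_k(t).
\label{ode}
\end{equation}
For $k=0$ we see that $\alpha_0$ is constant, so $Z_0=0$.

Let $k>0$. By de Rham's theorem the $d$-exact forms make up a closed subspace for the $C^\infty$-topology, whether or not $Y(\mC)$ is compact. Limits, integrals and analytic continuations may thus be computed modulo that subspace. Fact {\bf (a)}, applied to each $\Omega^p$, shows that $\beta_k(t)\equiv\beta_k(1)$. By \eqref{ode} there is then a form $c$ such that $\alpha_k(t)\equiv-\beta_k(1)+c\,t^{-k}$, and so
$$\alpha_k(t)-\alpha_k(\infty)\equiv c\,t^{-k}.$$
The two integrals in \eqref{defZ} are consequently $c/(s-k)$ and $-c/(s-k)$, whence $Z_k(s)\equiv0$.
\end{proof}

\section{Gauss-Manin bundles and Dirichlet $L$-functions}
\label{secL}

Write $\ov H^{p,q}:={\rm R}^qf_*\ov\Omega^p$ and $\ov H^k:=\bigoplus_{p+q=k}\ov H^{p,q}$. Fix $l\geq1$. For $u\in\mZ/n$ put
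\begin{gather*}
A_u:=\sum_k(-1)^k\,\ach^{[l]}(\ov H^k_u),\qquad
G_u:=\sum_{p,q}(-1)^{p+q}\,p\;\ch^{[l-1]}(H^{p,q}_u),\\
I_u:=\int\ctop({\rm T}f_0)\,\ch^{[l-1]}(\Omega_u).
\end{gather*}
None of these depends on $\zeta$. We shall express the $A_u$ and the $G_u$ through the $I_u$, and then eliminate the $I_u$.

For a root of unity $z$, put $\epsilon_z=1$ if $z=1$ and $\epsilon_z=0$ otherwise. Comparing residues in $\Gamma(s)\zeta_L(z,s)=\int_0^\infty t^{s-1}ze^{-t}(1-ze^{-t})^{-1}dt$ gives the classical expansion
\begin{equation}
\frac{ze^x}{1-ze^x}=-\frac{\epsilon_z}{x}+\sum_{k\geq0}\zeta_L(z,-k)\frac{x^k}{k!}.
\label{lerch}
\end{equation}

\begin{lemma}
\label{lemAG}
For every primitive $n$-th root of unity $\zeta$ we have
\begin{align*}
\sum_u\zeta^uA_u&=a\Big(\frac12\sum_u\big(\rho_{l-1}(\zeta^u)+(-1)^l\rho_{l-1}(\zeta^{-u})\big)\,I_u\Big),\\
\sum_u\zeta^uG_u&=-\sum_u\zeta_L(\zeta^u,1-l)\,I_u.
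\end{align*}
\end{lemma}

\begin{proof}
On a component of $X_{\mu_n}$, let $x_j$ be the formal Chern roots of $\Omega$, and put $z_j=\zeta^u$ when $x_j$ is a root of $\Omega_u$. Then $\ctop({\rm T}f_0)=\prod_{z_j=1}(-x_j)$, and the definitions give
\begin{equation}
\Td_g(f)\sum_p(-y)^p\,\ch_g(\Omega^p)=\ctop({\rm T}f_0)\prod_j\frac{1-yz_je^{x_j}}{1-z_je^{x_j}}.
\label{gen}
\end{equation}
This is an identity of power series, and the $\ov\Omega_u$ are orthogonal to each other, so it also holds for the arithmetic classes \cite{GS}.

Set $y=1$. Theorem \ref{RR}, Proposition \ref{vanish} and the relation $R_g({\rm T}f)=-R_g(\Omega)$ give
\begin{equation}
\sum_k(-1)^k\,\ach_g(\ov H^k)=f_{0*}\,\widehat c^{\,\rm top}(\ov{{\rm T}f_0})+a\Big(\int\ctop({\rm T}f_0)\,R_g(\Omega)\Big).
\label{GB}
\end{equation}
The first term on the right has degree $0$. By \eqref{defR}, the degree $l$ part of \eqref{GB} is the first identity.

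The derivative of \eqref{gen} at $y=1$ is $-\ctop({\rm T}f_0)\sum_jz_je^{x_j}/(1-z_je^{x_j})$. Insert this into \eqref{cRR}, expand by \eqref{lerch}, and take the part of degree $l-1$. The polar terms contribute a class whose degree is less than the dimension of the fibres, so they integrate to zero. What remains is the second identity.
\end{proof}

For a Dirichlet character $\chi$, let $f_\chi$ be its conductor and $\chi_\Prim$ the associated primitive character. Recall that $L(\chi_\Prim,1-l)\neq0$ when $\chi(-1)=(-1)^l$ \cite[chap.~4]{W}. We can now prove the main theorem.

\begin{theor}[Maillot-R\"ossler]
\label{main}
Assume $(*)$. Let $\chi$ be a Dirichlet character modulo $n$ and let $l\geq1$. If $\chi(-1)=(-1)^l$, then
\begin{multline*}
\sum_k(-1)^k\sum_{u\in\mZ/n}\chi_\Prim(u)\,\ach^{[l]}(\ov H^k_u)\\
=-a\Big(\Big[2\,\frac{L'(\chi_\Prim,1-l)}{L(\chi_\Prim,1-l)}+\CH_{l-1}\Big]\sum_{p,q}(-1)^{p+q}\,p\sum_{u\in\mZ/n}\chi_\Prim(u)\,\ch^{[l-1]}(H^{p,q}_u)\Big)
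\end{multline*}
in $\aCH^l_{\mQ(\mu_{f_\chi})(\chi_\Prim)}(Y)$. If $\chi(-1)\neq(-1)^l$, the left-hand side is zero.
\end{theor}

\begin{proof}
Restricting the action to $\mu_{f_\chi}$ groups the weights by their classes modulo $f_\chi$ and changes neither side. So we may suppose that $\chi$ is primitive. For a function $\phi$ on the primitive $n$-th roots of unity, put
$$\mathcal F_\chi(\phi):=\Big(\sum_{b\in(\mZ/n)^*}\bar\chi(b)\,\zeta^b\Big)^{-1}\sum_{b\in(\mZ/n)^*}\bar\chi(b)\,\phi(\zeta^b).$$
This operation has coefficients in $\mQ(\mu_n)(\chi)$. By the basic property of Gauss sums \cite[Lemma 4.7]{W}, it sends $\zeta^j$ to $\chi(j)$ for every integer $j$. It therefore sends $\zeta_L(\zeta^u,s)$ to $\chi(u)L(\chi,s)$. Applied to Lemma \ref{lemAG}, it yields
\begin{align*}
\sum_u\chi(u)A_u&=\frac{1+(-1)^l\chi(-1)}2\;a\Big(\big[2L'(\chi,1-l)+\CH_{l-1}L(\chi,1-l)\big]\sum_u\chi(u)I_u\Big),\\
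\sum_u\chi(u)G_u&=-L(\chi,1-l)\sum_u\chi(u)I_u.
\end{align*}
If $\chi(-1)\neq(-1)^l$, the first line vanishes. Otherwise, divide the second line by $L(\chi,1-l)$ and substitute it into the first.
\end{proof}

\begin{rem}
Our $L^2$-metric is normalised as in \cite{GRS}; the formula printed in \cite[\S6]{MR} omits the factor $m!$. A constant factor in the metric changes the left-hand side by a multiple of $\sum_{k,u}(-1)^k\chi_\Prim(u)\,\ch^{[l-1]}(H^k_u)$. By \eqref{cRR} and \eqref{gen} at $y=1$, this class vanishes unless $l=1$ and $\chi_\Prim=1$. The normalisation thus matters only in that case.
\end{rem}

{\bf Example.} Let $f$ be a family of geometrically connected curves, and take $n=1$ and $l=2$. Serre duality identifies $\ov H^{0,1}$ with the dual of $\ov H^{1,0}$, and the theorem becomes
$$2\,\ach^{[2]}(\ov H^{1,0})=-a\Big(\Big[2\,\frac{\zeta_\mQ'(-1)}{\zeta_\mQ(-1)}+1\Big]c^1(H^{1,0})\Big).$$
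Further examples are worked out in \cite[\S8]{MR}.

\section{Abelian schemes}
\label{secA}

For abelian schemes one can isolate $H^1$ from the alternating sum; this is \cite[Th.~7.26]{MR}. We keep two ideas of the proof given there, namely passing to a cyclotomic field and taking a logarithm. By averaging the given K\"ahler form we avoid the comparison of arbitrary polarisations.

Let $D$ be a localisation of the ring of integers of a number field. Let $K$ be an abelian extension of $\mQ$ whose discriminant is invertible in $D$, and fix an embedding $\CO_K\subseteq D$. If $K=\mQ$, we assume that some prime is invertible in $D$. (This hypothesis is not stated in \cite[Th.~7.26]{MR}, but the cyclotomic case to which that theorem is reduced also requires an invertible $n>1$.)

Let $\CA\to Y$ be an abelian scheme with an action of $\CO_K$. Give it a K\"ahler fibration structure which represents the first Chern class of a relatively ample line bundle, and for which $x$ and $\bar x$ act on $H^1$ by adjoint operators for all $x\in\CO_K$. Then $\ov H^1$ is the orthogonal sum, over $\tau\in{\rm Gal}(K|\mQ)$, of the subbundles $\ov H^1_\tau$ on which each $x$ acts as $\tau(x)$.

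\begin{theor}[Maillot-R\"ossler]
Let $l\geq1$ and let $\chi$ be a character of ${\rm Gal}(K|\mQ)$ with value $(-1)^l$ on complex conjugation. Then we have in $\aCH^l_{\bar\mQ}(Y)$
$$\sum_\tau\chi(\tau)\,\ach^{[l]}(\ov H^1_\tau)=-a\Big(\Big[2\,\frac{L'(\chi,1-l)}{L(\chi,1-l)}+\CH_{l-1}\Big]\sum_\tau\chi(\tau)\,\ch^{[l-1]}(H^{1,0}_\tau)\Big).$$
\end{theor}

\begin{proof}
We start with two observations on metrics.

First, the left-hand side is unchanged if the metric of each $H^1_\tau$ is multiplied by a locally constant function $c_\tau>0$ with $c_\tau=c_{\bar\tau}$. Indeed, it changes by $-a\big(\sum_\tau\chi(\tau)\log(c_\tau)\,\ch^{[l-1]}(H^1_\tau)\big)$. For $l>1$ each term vanishes, because $H^1_\tau$ admits a flat connection. For $l=1$ the terms of $\tau$ and $\bar\tau$ cancel.

Secondly, the $L^2$-metric on the cohomology of a fibre depends only on the K\"ahler class, so it can be computed with the flat metric in that class. Let $v$ be the squared norm of $1\in H^0$, which is locally constant, and let $\ov V$ be $H^1$ with its metric divided by $v$. Then $\ov H^k\simeq\Lambda^k\ov V\otimes\ov H^0$. The metric dual to that of $\ov V$ is the flat metric on $H_1$, which depends linearly on the K\"ahler class. By the first observation, we may replace $\ov H^1$ by $\ov V$ in the theorem.

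We now reduce to a cyclotomic field. Let $n$ be the conductor of $K$, or an invertible prime if $K=\mQ$. Then $K\subseteq K':=\mQ(\mu_n)$ and $n$ is invertible in $D$. Pull-back along a finite \'etale extension of $D$ is injective on $\aCH_{\bar\mQ}$, so we may extend the given embedding to $\CO_{K'}\subseteq D$. The powers of a root of unity provide a basis of $\CO_{K'}$ over $\CO_K$, so
$$\CB:=\CA\otimes_{\CO_K}\CO_{K'}\simeq\CA^r,\qquad r=[K':K].$$
Give $\CB$ the average, over the $n$-th roots of unity in $K'$, of the product K\"ahler fibration structure. Let $\sigma\in{\rm Gal}(K'|\mQ)$ restrict to $\tau$. Since $H^1(\CB)={\rm Hom}_{\CO_K}(\CO_{K'},H^1(\CA))$, evaluation at $1$ is an isomorphism $H^1(\CB)_\sigma\simeq H^1(\CA)_\tau$, which respects Hodge types.

This isomorphism multiplies the metric by a locally constant function $c_\sigma$. To see this, we pass to homology, which is allowed because on both sides the eigenspaces are orthogonal. The $\sigma$-part of $H_1(\CB)$ is $H_1(\CA)_\tau\otimes\ell$, for a locally constant line $\ell\subseteq\mC^r$. On it the product metric is a locally constant multiple of the metric of $H_1(\CA)_\tau$. Averaging does not alter it, since the roots of unity act there by scalars of modulus one. Moreover $c_\sigma=c_{\bar\sigma}$, because the evaluation map and both metrics are compatible with complex conjugation on Betti cohomology. By the argument of the first observation, each side of the theorem for $\CB$ is $r$ times the same side for $\CA$.

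We may thus suppose that $K=\mQ(\mu_n)$ and that the K\"ahler form is invariant under the $n$-th roots of unity. Let $n'$ be the conductor of $\chi$ if $\chi\neq1$, and a prime factor of $n$ if $\chi=1$. Let $\mu_{n'}$ act through $\CO_K$, in such a way that $H^1_\tau$ has weight $u$ when $\tau$ raises roots of unity to the power $u$. The product of the translates of a relatively ample line bundle is equivariant, so $(*)$ holds. All weights are prime to $n'>1$, so $f_0$ is finite. Since $\Omega=f^*H^{1,0}$, formula \eqref{GB} becomes
$$\big(1-a(\log v)\big)\sum_k(-1)^k\,\ach_g(\Lambda^k\ov V)=\deg(f_0)\,\big(1+a(R_g(H^{1,0}))\big).$$
Divide by the degree $0$ part and take logarithms. A product of two images of closed forms under $a$ is zero. For $z\neq1$, integrating \eqref{lerch} gives $\log\frac{1-ze^x}{1-z}=-\sum_{j\geq1}\zeta_L(z,1-j)\,x^j/j!$. In degree $l$ we therefore obtain
\begin{equation}
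-\sum_u\zeta_L(\zeta^u,1-l)\,\ach^{[l]}(\ov V_u)=a\Big(\big(R_g(H^{1,0})+\log v\big)^{[l-1]}\Big).
\label{ab}
\end{equation}

If $\chi\neq1$, apply $\mathcal F_\chi$ to \eqref{ab}. This removes $\log v$, which does not depend on $\zeta$, and division by $L(\chi,1-l)$ gives the theorem.

If $\chi=1$, then $l$ is even and $\log v$ does not occur. Sum \eqref{ab} over the primitive $n'$-th roots of unity $\zeta$, using
$$\sum_\zeta\zeta_L(\zeta^u,s)=\big((n')^{1-s}-1\big)\,\zeta_\mQ(s).$$
The first factor does not vanish at $s=1-l$. We obtain the theorem up to a rational multiple of $a(\log n')\cdot\ach^{[l-1]}(\ov H^{1,0})$, and $a(\log n')=0$ because $n'$ is a unit on $Y$.
\end{proof}

\end{document}
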